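\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}

\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\al}{\alpha}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fN}{\mathfrak{N}}
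\newcommand{\minor}{\mathfrak{m}}
\newcommand{\major}{\mathfrak{M}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[A cubic and a quadric: a short proof]{A short proof of the Hasse
principle for intersections of a cubic and a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Browning, Dietmann and Heath-Brown proved that a non-singular
intersection of a cubic and a quadric over $\QQ$, in at least $29$
variables, has a rational point whenever it has a real point. We give
a short and elementary proof, which also covers $28$ variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C\in\ZZ[x_1,\ldots,x_n]$ be a cubic form, let
$Q\in\ZZ[x_1,\ldots,x_n]$ be a quadratic form, and let
$X\subset\PP^{n-1}$ be the variety $C=Q=0$. Then $X$ is a non-singular
complete intersection if $\nabla C$ and $\nabla Q$ are linearly
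independent at every point of $X(\CC)$. Our aim is to show, as simply
as we can, that such a variety has a rational point once it has a real
point and $n$ is moderately large.

The theorem of Birch \cite{birch} on forms in many variables does not
apply here, since it requires the degrees to be equal. Wooley
\cite{wooley} treated diagonal pairs with $n\ge 13$, and the work of
Schmidt \cite{schmidt} covers general pairs when $n$ is much larger.
Browning, Dietmann and Heath-Brown \cite[Theorem~1.3]{BDH} proved the
following result for $n\ge 29$.

\begin{theorem}\label{main}
Let $X$ be a non-singular complete intersection and let $n\ge 28$.
Then $X$ has a rational point if and only if it has a real point.
\end{theorem}

The case $n=28$ was recently obtained by Molla \cite{molla}, using a
nested $\delta$-method, and Arala, Bernert and Glas \cite{ABG} have
proved the Hasse principle for $n\ge 26$ by a Kloosterman refinement.
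Thus it is the proof of Theorem~\ref{main} that is new. The arguments
of \cite{ABG}, \cite{BDH} and \cite{molla} all rest on Poisson
summation, on Deligne's bounds for complete exponential sums, and on a
separate study of cube-full moduli and of oscillatory integrals.
Differencing alone had given only $n\ge 37$; see
\cite[Theorem~1.2]{BDH} and its generalisation by Browning and
Heath-Brown \cite{BHB}.

We shall need just one estimate for exponential sums, namely Weyl's
inequality for a quadratic polynomial, which we prove in full and
apply twice. It leads to an asymptotic formula for
\[
N(P):=\#\{\x\in\ZZ^n:\ |\x|\le P,\ C(\x)=Q(\x)=0\}.
\]
Let $\sigma$ be the larger of the dimensions of the affine varieties
$\nabla C=\0$ and $\nabla Q=\0$ in $\CC^n$.

\begin{theorem}\label{asymp}
If $n-\sigma\ge 27$ then
\[
N(P)=\fS\fI P^{n-5}+o(P^{n-5})
\]
as $P\to\infty$. The singular series $\fS$ and the singular integral
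$\fI$, which are defined in Section~\ref{s:major}, converge absolutely.
\end{theorem}

In the setting of Theorem \ref{main} we will see that $\sigma\le 1$,
and that $\fS\fI>0$ if $X(\RR)\ne\emptyset$. Apart from textbook
facts, the only result that we quote is the theorem of Lewis
\cite{lewis} that every cubic form over $\QQ_p$ in at least $10$
variables has a non-trivial zero. As in \cite{BDH}, its sole purpose is
to supply $p$-adic points.

\begin{notation}
We put $e(t)=e^{2\pi it}$ and $\TT=\RR/\ZZ$. For a real vector $\x$ we
write $|\x|=\max|x_i|$ and $\|\x\|=\max\|x_i\|$, where $\|t\|$ is the
distance from $t$ to $\ZZ$. A \emph{box} is a product of intervals,
and sums over vectors run over integer vectors. Implied constants
depend only on $n$, $C$ and $Q$, and $P$ is always large in terms of
these.
\end{notation}

\section{Overview of the paper}\label{s:overview}

For $(\al_3,\al_2)\in\RR^2$ we set
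\[
f(\x):=\al_3C(\x)+\al_2Q(\x),\qquad
S(\al_3,\al_2):=\sum_{|\x|\le P}e(f(\x)),
\]
so that $N(P)$ is the integral of $S=S(\al_3,\al_2)$ over $\TT^2$.
Given $R\ge 1$, the major arcs are
\[
\major(R):=\bigcup_{q\le R}\
\bigcup_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}
\left\{\Big(\frac{a_3}{q}+\frac{\gamma_3}{P^3},\,
\frac{a_2}{q}+\frac{\gamma_2}{P^2}\Big)\in\TT^2:\ |\bga|\le R\right\},
\]
where $\ba=(a_3,a_2)$ and $\bga=(\gamma_3,\gamma_2)$. The minor arcs
are $\minor(R):=\TT^2\setminus\major(R)$. We will keep $R$ fixed while
$P\to\infty$, and only then let $R\to\infty$.

Let $M(\x)$ and $A$ be the Hessian matrices of $C$ and $Q$. Then
$M(\x)$ is linear in $\x$, and $f$ has Hessian $\al_3M(\x)+\al_2A$.
There are therefore two ways of making a quadratic polynomial in $\x$
out of $f$:
\begin{align}
f(\x+\z)-f(\x)&\quad\text{has Hessian}\quad \al_3M(\z),
\label{eq:shift}\\
f(\z-\x)+f(\x)&\quad\text{has Hessian}\quad \al_3M(\z)+2\al_2A.
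\label{eq:reflect}
\end{align}
The first is the usual difference, which arises from $|S|^2$. Its
Hessian does not involve $\al_2$, and this is the basic difficulty
with forms of unequal degree. The second arises from $S^2$, with no
complex conjugation, and it retains $\al_2$. This is the main point of
the paper. That $x^3+(z-x)^3$ is quadratic in $x$ has long been
exploited for sums of cubes (see Watson \cite{watson}, for example),
but we are not aware of its use for the present purpose.

The order of the argument is that of \cite[\S 4]{BDH}: if $S$ is large
we approximate $\al_3$ first and $\al_2$ second. Suppose that $|S|$
exceeds $P^nH^{-(n-\sigma)/2}$, where $H\le P^{3/8}$, and ignore
constants and powers of $\log H$. In Section~\ref{s:weyl} we use
\eqref{eq:shift} to find $s\le H^3$ with $\|s\al_3\|\le H^3P^{-3}$,
and then \eqref{eq:reflect} to find $u\le H^2$ with
$\|su\al_2\|\le H^5P^{-2}$. These conditions confine $(\al_3,\al_2)$
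to a set of measure $H^{13}P^{-5}$. Since $(n-\sigma)/2>13$, one
dyadic summation then disposes of the minor arcs, in
Section~\ref{s:minor}. In \cite{BDH} the second step uses shifts
divisible by $s$, and so gives nothing once $s>P$. The use of
\eqref{eq:reflect} is free of this restriction.

The first step combines two known ideas. One is van der Corput
differencing, with the shifts sorted by the rank of the Hessian, as in
Heath-Brown \cite{14} and Browning and Prendiville \cite{BP}. The other
is to dilate the shifts by an integer chosen in terms of $\al_3$, as
in Diao and Wurzinger \cite[\S 2]{DW}. The latter authors bound the
measure of the exceptional $\al_3$ by means of Deligne's estimate and
a second moment. We need an actual rational approximation, and obtain
it by a short induction.

No factor $P^\varepsilon$ is lost on the minor arcs. This is why $R$
can be kept fixed, so that the major arcs in Section~\ref{s:major}
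need only Riemann sums. The convergence of $\fS$ and $\fI$ is read off
from the minor arc bound, much as is done for the singular series in
\cite[\S 4]{DW}.

\section{Geometric preliminaries}\label{s:geom}

Our first lemma is standard. The argument goes back to Birch
\cite{birch}; see also Heath-Brown \cite{hb-10}.

\begin{lemma}\label{lem:rank}
Let $H\ge 1$ and $0\le r\le n$. There are $O(H^{r+\sigma})$ vectors
$\h\in\ZZ^n$ with $|\h|\le H$ and $\rank M(\h)\le r$.
\end{lemma}

\begin{proof}
The variety $W=\{(\x,\y)\in\CC^{2n}:M(\x)\y=\0\}$ is a cone, so each
of its components meets the diagonal $\x=\y$. Since
$M(\x)\x=2\nabla C(\x)$, the intersection has dimension at most
$\sigma$. The diagonal is given by $n$ equations, whence
$\dim W\le n+\sigma$. The fibre of $W$ over any point of
$V_r=\{\x\in\CC^n:\rank M(\x)\le r\}$ has dimension at least $n-r$,
and so $\dim V_r\le r+\sigma$. Finally, a fixed affine variety of
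dimension $d$ has $O(H^d)$ integer points with $|\h|\le H$.
\end{proof}

We will also use the fact that a linear subspace of $\RR^n$ of
dimension $d$ contains at most $(2Y+1)^d$ integer points with
$|\y|\le Y$. This is clear, since some $d$ coordinates determine the
others.

The non-singularity of $X$ enters only through the next lemma, whose
proof follows the reasoning in \cite[\S\S 1 and 3]{BDH}. We call a
common zero of $C$ and $Q$ \emph{non-singular} if the two gradients
are linearly independent there.

\begin{lemma}\label{lem:local}
Under the hypotheses of Theorem \ref{main} we have $\sigma\le 1$.
Moreover, $C$ and $Q$ have a non-singular common zero in $\QQ_p^n$ for
every prime $p$.
\end{lemma}

\begin{proof}
If $\sigma\ge 2$ then one of the projective hypersurfaces $C=0$ and
$Q=0$ is singular along a curve. This curve meets the other
hypersurface, and any point of intersection is singular on $X$. Hence
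$\sigma\le 1$.

An anisotropic quadratic form over $\QQ_p$ has at most four variables.
By the Witt decomposition, $Q$ therefore vanishes on a subspace of
$\QQ_p^n$ of dimension at least $(n-4)/2\ge 10$. Lewis's theorem
provides a non-trivial zero of $C$ in this subspace, and it is
non-singular because $X$ is.
\end{proof}

\section{Weyl differencing}\label{s:weyl}

Throughout this section $H$ is an integer with $2\le H\le P^{3/8}$. We
put
\[
L:=\log H,\qquad \eta:=H^2P^{-2},
\]
and for a real symmetric $n\times n$ matrix $G$ we define
\[
\nu(G):=\#\{\y\in\ZZ^n:\ |\y|\le H^2,\ \|G\y\|\le\eta\}.
\]
Note that $\nu(G)\ge 1$. The following estimate is Weyl's inequality
combined with Davenport's shrinking lemma \cite[Lemma~12.6]{dav}. We
give a direct proof, which loses powers of $\log H$ only. It uses the
known principle that short vectors in a symplectic lattice span an
isotropic subspace (compare Kim \cite[Lemma~2.13]{kim}).

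\begin{lemma}\label{lem:quad}
Let $g\in\RR[x_1,\ldots,x_n]$ have degree at most $2$ and Hessian $G$,
and let $\mathcal{B}\subseteq[-P,P]^n$ be a box. Then
\[
\sum_{\x\in\mathcal{B}}e(g(\x))\ll P^nH^{-n}L^{n/2}\nu(G)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\bj\in\ZZ^n$ let
\[
\mathcal{A}_{\bj}=\{(\y,\bv)\in\ZZ^{2n}:\ |\y|\le 2P,\
|P(G\y-\bv)-\bj|\le\tfrac12\}.
\]
We first show that
\begin{equation}\label{eq:shrink}
\#\mathcal{A}_{\bj}\ll (P/H^2)^n\nu(G).
\end{equation}
It suffices to count the points of $\mathcal{A}_{\bj}$ for which $\y$
lies in a given cube of side $P/(3n)$. Any difference $(\y,\bv)$ of
two such points has $|\y|\le P/(3n)$ and $|G\y-\bv|\le 1/P$. If
$(\y',\bv')$ is another difference, then the symmetry of $G$ gives
\[
|\y\cdot\bv'-\y'\cdot\bv|
=|\y'\cdot(G\y-\bv)-\y\cdot(G\y'-\bv')|\le\tfrac23.
\]
The left side is an integer, so it vanishes. Thus the differences span
an isotropic subspace for the standard symplectic form on $\RR^{2n}$,
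and such a subspace has dimension at most $n$.

It follows that the linear map $(\y,\bv)\mapsto(\y/P,\,P(G\y-\bv))$
sends our points into a set of diameter $O(1)$ inside an affine space
of dimension at most $n$. We cover this set by $O((P/H^2)^n)$ pieces
of diameter at most $H^2/P$. Two points which are sent to the same
piece have a difference $(\y,\bv)$ with $|\y|\le H^2$ and
$|G\y-\bv|\le\eta$. Here $\y$ determines $\bv$, since $\eta<1/2$. Each
piece therefore receives at most $\nu(G)$ points, and
\eqref{eq:shrink} follows.

Now $g(\x+\y)-g(\x)-\x\cdot G\y$ is independent of $\x$. On squaring
and summing the resulting geometric series, we get
\[
\Big|\sum_{\x\in\mathcal{B}}e(g(\x))\Big|^2
\ll P^n\sum_{|\y|\le 2P}\ \prod_{i=1}^n\big(1+P\|(G\y)_i\|\big)^{-1}.
\]
The terms with $P\|G\y\|>H^{2n}$ contribute $O(P^{2n}H^{-2n})$, which
is acceptable. For each remaining $\y$, let $\bv$ be obtained by
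rounding the entries of $G\y$ to the nearest integers, and let $\bj$
be obtained likewise from $P(G\y-\bv)$. Then
$(\y,\bv)\in\mathcal{A}_{\bj}$ and $|\bj|\le H^{2n}$. By
\eqref{eq:shrink}, these terms contribute
\[
\ll P^n\sum_{|\bj|\le H^{2n}}\#\mathcal{A}_{\bj}
\prod_{i=1}^n(1+|j_i|)^{-1}\ll P^{2n}H^{-2n}L^n\nu(G).\qedhere
\]
\end{proof}

We now show that $S$ satisfies the bound
\begin{equation}\label{eq:small}
|S|^2\ll P^{2n}H^{\sigma-n}L^{n/2}
\end{equation}
unless both $\al_3$ and $\al_2$ have good rational approximations. Fix
a constant $c\ge 1$ such that $|M(\x)\y|\le c|\x||\y|$ and
$|2A\y|\le c|\y|$ for all $\x,\y\in\RR^n$. We begin with $\al_3$.

\begin{lemma}\label{lem:three}
Either \eqref{eq:small} holds, or there is a positive integer
$s\le cH^3$ such that
\[
\|s\al_3\|\ll H^3LP^{-3}.
\]
\end{lemma}

\begin{proof}
Suppose first that there is a positive integer $m\le P/H$ for which
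\begin{equation}\label{eq:m}
\|km\al_3\|>\eta\quad\text{for all integers $1\le k\le cH^3$}.
\end{equation}
Let $F(\x)=e(f(\x))$ if $|\x|\le P$, and $F(\x)=0$ otherwise. Since
$mH\le P$ we have
\[
H^nS=\sum_{|\x|\le 2P}\ \sum_{\h\in[1,H]^n}F(\x+m\h).
\]
Applying Cauchy's inequality to the sum over $\x$ and expanding the
square, we obtain
\[
|S|^2\ll P^nH^{-n}\sum_{|\h|\le H}
\Big|\sum_{\x}F(\x+m\h)\overline{F(\x)}\Big|.
\]
By \eqref{eq:shift}, Lemma \ref{lem:quad} applies to the inner sum
with $G=m\al_3M(\h)$. If $|\y|\le H^2$ then the entries of $M(\h)\y$
are integers of modulus at most $cH^3$. Thus \eqref{eq:m} shows that
every $\y$ counted by $\nu(G)$ satisfies $M(\h)\y=\0$. If $M(\h)$ has
rank $r$ it follows that $\nu(G)\ll H^{2(n-r)}$, so that the inner sum
is $O(P^nH^{-r}L^{n/2})$. Lemma~\ref{lem:rank} now gives
\[
|S|^2\ll P^{2n}H^{-n}L^{n/2}\sum_{r=0}^nH^{r+\sigma}H^{-r},
\]
which is \eqref{eq:small}.

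We may therefore suppose that \eqref{eq:m} fails for every positive
integer $m\le P/H$. The case $m=1$ provides, after removal of a common
factor, coprime integers $a,s$ with
\[
1\le s\le cH^3,\qquad \delta:=|s\al_3-a|\le\eta.
\]
Let $p$ be the least prime not dividing $s$. Chebyshev's estimate for
the product of the primes below $p$ shows that $p\ll\log 2s\ll L$.

We claim that $m\delta\le\eta$ for every power $m=p^j$ with
$m\le P/H$. This holds for $j=0$. If it holds for $j-1$ then
$m\delta\le p\eta$. Since \eqref{eq:m} fails, there are integers $k,b$
with $1\le k\le cH^3$ and $|km\al_3-b|\le\eta$. Then
\begin{align*}
|kma-sb|&\le s|km\al_3-b|+km\delta\\
&\le c(1+p)H^3\eta\ll LH^5P^{-2}\le P^{-1/8}\log P.
\end{align*}
As $P$ is large we must have $kma=sb$. But $s$ is coprime to $ma$, so
that $s\mid k$. Hence
\[
m\delta\le\frac{k}{s}\,m\delta=|km\al_3-b|\le\eta,
\]
and the claim follows by induction. The largest admissible $m$ exceeds
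$P/(pH)$, whence $\delta\le pH\eta/P\ll H^3LP^{-3}$.
\end{proof}

To reach $\al_2$ we use \eqref{eq:reflect} in place of
\eqref{eq:shift}.

\begin{lemma}\label{lem:two}
Let $s$ be as in the second alternative of Lemma \ref{lem:three}. Then
either \eqref{eq:small} holds, or there is a positive integer
$u\le cH^2$ such that
\[
\|su\al_2\|\ll H^5LP^{-2}.
\]
\end{lemma}

\begin{proof}
We have
\[
S^2=\sum_{|\z|\le 2P}\ \sum_{\substack{|\x|\le P\\ |\z-\x|\le P}}
e\big(f(\z-\x)+f(\x)\big).
\]
The inner sum runs over a box, so that \eqref{eq:reflect} and Lemma
\ref{lem:quad} give
\[
|S|^2\ll P^{2n}H^{-n}L^{n/2}\nu(G)^{1/2},\qquad
G=\al_3M(\z)+2\al_2A,
\]
for some integer vector $\z$ with $|\z|\le 2P$. The kernel of $A$ has
dimension at most $\sigma$. If it contains every $\y$ counted by
$\nu(G)$, then $\nu(G)\ll H^{2\sigma}$ and \eqref{eq:small} holds.

Otherwise some $\y$ counted by $\nu(G)$ has $A\y\ne\0$. Since
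$M(\z)\y$ is an integer vector of size $O(PH^2)$, we find that
\[
\|2s\al_2A\y\|\le s\|G\y\|+\|s\al_3\|\,|M(\z)\y|\ll H^5LP^{-2}.
\]
We may then take $u$ to be the modulus of any non-zero entry of
$2A\y$.
\end{proof}

\section{Minor arc contribution}\label{s:minor}

Lemmas \ref{lem:three} and \ref{lem:two} are enough to handle the
whole of $\minor(R)$.

\begin{lemma}\label{lem:minor}
Suppose that $n-\sigma\ge 27$. Then for all sufficiently large $R$ we
have
\[
\limsup_{P\to\infty}\,P^{5-n}\iint_{\minor(R)}|S|\,\d\al_3\d\al_2
\ll R^{-1/18}.
\]
\end{lemma}

\begin{proof}
Let $\fN(H)$ be the set of $(\al_3,\al_2)\in\TT^2$ for which there are
positive integers $s\le cH^3$ and $u\le cH^2$ with
\[
\|s\al_3\|\le c'P^{-3}H^3\log H,\qquad
\|su\al_2\|\le c'P^{-2}H^5\log H.
\]
If the constant $c'$ is large enough, then for each integer
$2\le H\le P^{3/8}$ we deduce from Lemmas \ref{lem:three} and
\ref{lem:two} that
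\begin{equation}\label{eq:off}
S\ll P^nH^{-27/2}(\log H)^{n/4}\quad\text{outside $\fN(H)$}.
\end{equation}
There are $O(H^5)$ pairs $s,u$, and each defines a set of measure
$O(P^{-5}H^8(\log H)^2)$. Hence
\begin{equation}\label{eq:meas}
\meas\fN(H)\ll P^{-5}H^{13}(\log H)^2.
\end{equation}

Put $H_j=2^j\lfloor R^{1/6}\rfloor$. We take $P$ large in terms of
$R$, and let $J$ be the largest index with $H_J\le P^{3/8}$. Using
$su$ as a common denominator, we see that
$\fN(H_0)\subseteq\major(R)$ once $R$ is large enough. A point of
$\minor(R)$ therefore lies either in
$\fN(H_{j+1})\setminus\fN(H_j)$ for some $0\le j<J$, or outside
$\fN(H_J)$. By \eqref{eq:off} and \eqref{eq:meas}, points of the first
kind contribute
\[
\ll P^{n-5}\sum_{j\ge 0}H_j^{-1/2}(\log H_j)^{n/4+2}
\ll P^{n-5}H_0^{-1/3}\ll P^{n-5}R^{-1/18}.
\]
Since $H_J>\frac12P^{3/8}$, it follows from \eqref{eq:off} that points
of the second kind contribute
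$O(P^{n-81/16}(\log P)^{n/4})=o(P^{n-5})$.
\end{proof}

\section{Major arc contribution}\label{s:major}

We can now complete the proofs of both theorems. Let
\begin{align*}
E(\ba,q)&:=q^{-n}\sum_{\x\bmod q}
e\Big(\frac{a_3C(\x)+a_2Q(\x)}{q}\Big),\\
I(\bga)&:=\int_{[-1,1]^n}e\big(\gamma_3C(\x)+\gamma_2Q(\x)\big)\,\d\x,
\end{align*}
and put
\[
\fS(R):=\sum_{q\le R}\ \sum_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}
E(\ba,q),\qquad
\fI(R):=\int_{|\bga|\le R}I(\bga)\,\d\bga.
\]
The singular series $\fS$ and the singular integral $\fI$ are the
limits of these as $R\to\infty$.

\begin{lemma}\label{lem:major}
For each fixed $R\ge 1$ we have
\[
\lim_{P\to\infty}P^{5-n}\iint_{\major(R)}S\,\d\al_3\d\al_2
=\fS(R)\fI(R).
\]
If $n-\sigma\ge 27$ then $\fS$ and $\fI$ converge absolutely.
\end{lemma}

\begin{proof}
Fix $q$ and $\ba$, and split the sum $S$ into residue classes modulo
$q$. Each class gives a Riemann sum for $I(\bga)$, of mesh $q/P$. Thus
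\[
P^{-n}S\Big(\frac{a_3}{q}+\frac{\gamma_3}{P^3},\,
\frac{a_2}{q}+\frac{\gamma_2}{P^2}\Big)\longrightarrow E(\ba,q)I(\bga)
\]
as $P\to\infty$, uniformly for $|\bga|\le R$. The finitely many
rectangles which make up $\major(R)$ are disjoint for large $P$, and
the first assertion follows on integrating.

The same argument applies to $|S|$, and shows that
\[
\bigg(\sum_{q\le R}\ \sum_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}
|E(\ba,q)|\bigg)\int_{|\bga|\le R}|I(\bga)|\,\d\bga
\le\limsup_{P\to\infty}P^{5-n}\iint_{\TT^2}|S|\,\d\al_3\d\al_2.
\]
The right side does not depend on $R$. To see that it is finite, apply
Lemma~\ref{lem:minor} with one fixed value $R_0$, and use the trivial
bound $S\ll P^n$ on $\major(R_0)$, which has measure $O(P^{-5})$. The
two factors on the left are non-decreasing in $R$, and are positive at
$R=1$. Hence both are bounded.
\end{proof}

When $n-\sigma\ge 27$, Lemmas \ref{lem:minor} and \ref{lem:major} give
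\[
\limsup_{P\to\infty}\big|P^{5-n}N(P)-\fS(R)\fI(R)\big|\ll R^{-1/18}
\]
for all large $R$. Theorem \ref{asymp} follows on letting
$R\to\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
One implication is trivial, so we assume that $X(\RR)\ne\emptyset$.
Lemma \ref{lem:local} gives $n-\sigma\ge 27$, and Theorem \ref{asymp}
applies. It is enough to show that $\fS\fI>0$, since then
$N(P)\to\infty$ and there is a non-zero integer solution.

The function $I$ is the Fourier transform of the measure on $\RR^2$
obtained by pushing forward Lebesgue measure on $[-1,1]^n$ under
$(C,Q)$. Since $I$ is integrable, this measure has a continuous
density, whose value at the origin is $\fI$. Thus
\[
\fI=\lim_{t\to 0^+}(2t)^{-2}
\meas\{\x\in[-1,1]^n:\ |C(\x)|\le t,\ |Q(\x)|\le t\}.
\]
The inner sum in $\fS(R)$ is multiplicative in $q$, by the Chinese
remainder theorem. Absolute convergence therefore gives
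$\fS=\prod_p\tau_p$, with $\sum_p|\tau_p-1|<\infty$. Summing the terms
with $q\mid p^k$ by orthogonality, we find that
\[
\tau_p=\lim_{k\to\infty}p^{2k}
\meas\{\x\in\ZZ_p^n:\ |C(\x)|_p\le p^{-k},\ |Q(\x)|_p\le p^{-k}\},
\]
where $\ZZ_p^n$ has measure $1$. It remains to check that $\fI$ and
each $\tau_p$ are positive.

There is a non-singular common zero of $C$ and $Q$ over $\RR$ by
hypothesis, and over each $\QQ_p$ by Lemma \ref{lem:local}. After
scaling, it lies in $(-1,1)^n$ or in $\ZZ_p^n$ respectively. By the
inverse function theorem, real or $p$-adic, the forms $C$ and $Q$
together with $n-2$ of the variables are local coordinates near this
zero. The two measures displayed above are therefore $\gg t^2$ and
$\gg_p p^{-2k}$, for small $t$ and large $k$. Hence $\fI>0$ and
$\tau_p>0$, as required.
\end{proof}

\end{document}
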